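\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}{_{\rm av}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Static Bounds on the Critical Slowing Down\\[1ex]
of Classical and Quantum Ising Spin Glasses}\\[4ex]
{\bf Abstract}
\end{center}

We prove inequalities that bound the equilibrium dynamics of a spin glass
from below by static quantities. The autocorrelation function, averaged over
times of order $1/c$, is at least the overlap induced by pinning a fraction
$c$ of the spins. This inequality is sharp. The relaxation time is at least of
the order of the inverse coupling at which the response of two replicas
saturates. Under a static scaling hypothesis this gives $z\nu\ge\beta+\gamma$,
or $z\ge(d+2-\eta)/2$ with hyperscaling. The bound improves on $z\ge2-\eta$
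and $z\ge2$ and is attained in mean field theory. For the spin glass in a
transverse field we obtain $3z\ge d+2-\eta$.

\section{Introduction}

Spin glasses relax very slowly near their transition. Rieger's review
\cite{Rieger} collects Monte Carlo estimates of the dynamical exponent,
$z\approx6$ in three dimensions and $z\approx4.8$ in four, and of the exponent
$x\approx0.07$ of the critical autocorrelation function in three dimensions.
Mean field theory gives $z=4$ and $x=1/2$ \cite{Zippelius}.

Much less can be proved. The variational argument of Abe, Hatano and Halperin
\cite{Abe,Halperin} bounds the relaxation time by a susceptibility, which
gives $z\ge2-\eta$. Masaoka, Soejima and Watanabe \cite{Masaoka} obtained
$z\ge2$ for local reversible dynamics with power law correlations. Montanari
and Semerjian \cite{Montanari} showed that the relaxation time grows at least
linearly with the point-to-set length. For spin glasses in six dimensions the
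best of these bounds is half of the mean field value of $z$.

Here we derive bounds that reach the mean field value. Theorems 1--3 below
are unconditional and hold for every distribution of the couplings. To read
off exponents we need an assumption on the {\it static} critical behavior,
which is stated in each case. This is unavoidable at present, since even the
existence of the transition in finite dimensions is unproved.

Section 2 fixes the notation and recalls the variational bound. Section 3
treats random pinning, and section 4 contains the bounds on $z$ and $x$.
Section 5 deals with quantum spin glasses and section 6 with other models.

\section{Ising spin glasses: Relaxation modes}

We consider the Edwards--Anderson model
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j\;,\qquad S_i=\pm1\;,
\end{equation}
at a temperature $T>0$. Thermal and disorder averages are written
$\langle\cdots\rangle$ and $[\cdots]\av$. The system is either finite, with
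free or periodic boundaries, or infinite and in a Gibbs state with spin flip
symmetry. Thus $\langle S_i\rangle=0$.

Let $E_i$ be the conditional expectation given all spins except $S_i$. It is
an orthogonal projection for the scalar product $(f,g)=\langle fg\rangle$.
Heat bath dynamics with one update per spin and unit time is the semigroup
$e^{-t\cL}$, where
\begin{equation}
\cL=\sum_i(1-E_i)\;,\qquad (f,\cL f)=\sum_i\|(1-E_i)f\|^2\;.
\end{equation}
We observe a set $B$ of $N$ spins, which may be the whole of a finite system
or a block inside a larger one. With the overlap $Q=\sum_{i\in B}S_i^1S_i^2$
of two independent replicas, the autocorrelation function and the spin glass
susceptibility are
\begin{equation}
q(t)=\frac1N\sum_{i\in B}[(S_i,e^{-t\cL}S_i)]\av\;,\qquad
\chi_{SG}=\frac1N[\langle Q^2\rangle]\av\;.
\end{equation}
In an infinite system we take disorder averages to be translation invariant.
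Then $q(t)$ does not depend on $B$, and static quantities may be evaluated in
the limit of large cubes.

Let $\lambda_a>0$ be the eigenvalues of the matrix
$C=(\langle S_iS_j\rangle)_{i,j\in B}$. This spectrum was proposed as a probe
of spin glass order in \cite{Sinova}. We have
$\langle Q^2\rangle=\sum_a\lambda_a^2$. The following is the argument of
\cite{Abe,Halperin}, applied to each eigenvector.

\medskip\noindent{\bf Lemma 1.} {\it For all $t\ge0$,
\begin{equation}
q(t)\ge\frac1N\Bigl[\sum_a\lambda_a e^{-t/\lambda_a}\Bigr]\av\;.
\label{modes}
\end{equation}
In a finite system the inverse spectral gap of $\cL$ is at least
$\max_a\lambda_a$.}

\medskip\noindent{\it Proof.} Let $v_a$ be orthonormal eigenvectors of $C$ and
put $f_a=\sum_iv_{a,i}S_i$. Then $\langle f_a\rangle=0$,
$\|f_a\|^2=\lambda_a$ and
\[
(f_a,\cL f_a)=\sum_iv_{a,i}^2\,\|(1-E_i)S_i\|^2\le1\;.
\]
This proves the statement on the gap. Jensen's inequality for the spectral
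measure of $f_a$ gives $(f_a,e^{-t\cL}f_a)\ge\lambda_ae^{-t/\lambda_a}$. By
orthogonality, the sum of the left sides over $a$ equals
$\sum_i(S_i,e^{-t\cL}S_i)$. \hfill$\Box$

\medskip
Integrating (\ref{modes}) gives $\int_0^\infty q(t)\,dt\ge\chi_{SG}$, and hence
$z\nu\ge\gamma$. Simulations are usually analyzed with the scaling form
\cite{Ogielski,Rieger}
\begin{equation}
q(t)\sim t^{-x}\,\tilde q(t/\tau)\;,\qquad \tau\sim(T-T_c)^{-z\nu}\;,
\label{dyn}
\end{equation}
together with the relation $x=\beta/z\nu$. If this relation is granted, the
integral behaves as $\tau^{1-x}$ and one already arrives at
$z\nu\ge\beta+\gamma$. However, the relation is itself an unproved hypothesis
about the dynamics. Without it the integrated bound allows
$\tau\sim\chi_{SG}$. We shall not use it. Instead we show that the statics
force the weight in (\ref{modes}) to lie at times much longer than
$\chi_{SG}$.

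\section{Ising spin glasses: Random pinning}

Draw an equilibrium configuration and freeze each spin of $B$ independently
with probability $c$. This construction is familiar from structural glasses
\cite{Cammarota}. Let $\Pi_A$ be the conditional expectation given the spins
in $A$, and define
\begin{equation}
P_c=\sum_{A\subseteq B}c^{|A|}(1-c)^{N-|A|}\,\Pi_A\;,\qquad
p(c)=\frac1N\sum_{i\in B}[(S_i,P_cS_i)]\av\;.
\end{equation}
Thus $p(c)$ is the mean overlap of two configurations that share the pinned
spins and are otherwise independently equilibrated. We write $X\preceq Y$ if
$Y-X$ is positive semidefinite.

\medskip\noindent{\bf Theorem 1.} {\it Let $0<c\le1$ and $\theta=1/c-1$. If $B$
is the whole of a finite system, then
\begin{equation}
P_c\preceq(1+\theta\cL)^{-1}\;.
\label{op}
\end{equation}
For every $B$, in a finite or infinite system,
\begin{equation}
\int_0^\infty e^{-s}\,q(\theta s)\,ds\;\ge\;p(c)\;.
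\label{pin}
\end{equation}}

\noindent{\it Proof.} Let $B$ be the whole system. For a site $i$, let
$\mathbb E_i$ denote the average over the random pinned subset $A$ of
$B\setminus\{i\}$, and put
\[
D_i=\mathbb E_i\,(\Pi_{A\cup\{i\}}-\Pi_A)\;.
\]
Each difference is an orthogonal projection. Hence $0\preceq D_i\preceq1$ and
$D_i^2\preceq D_i$. Conditioning on whether $i$ is pinned gives
\[
P_c=\mathbb E_i\,\Pi_A+cD_i\;,\qquad \frac{dP_c}{dc}=\sum_iD_i\;.
\]
For $i\notin A$ the function $\Pi_Af$ does not depend on $S_i$, so that
$(1-E_i)\Pi_A=0$. Therefore $(1-E_i)P_c=c\,(1-E_i)D_i$, and for every $f$
\[
(P_cf,\cL P_cf)=c^2\sum_i\|(1-E_i)D_if\|^2\le c^2\sum_i(f,D_if)\;.
\]
In other words, $P_c\cL P_c\preceq c^2\,dP_c/dc$. The operator $P_c$ is
invertible because $P_c\succeq c^N$. Multiplying by $P_c^{-1}$ from both sides,
we get
\[
-\frac{d}{dc}P_c^{-1}\succeq\frac{\cL}{c^2}\;.
\]
We integrate from $c$ to $1$ and use $P_1=1$. This gives
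$P_c^{-1}\succeq1+\theta\cL$, and (\ref{op}) follows because inversion reverses
the order of positive operators. Finally
$(1+\theta\cL)^{-1}=\int_0^\infty e^{-s}e^{-\theta s\cL}ds$, which yields
(\ref{pin}).

Now let $B$ be a block. The argument above holds for any strictly positive
measure, so we may apply it to the marginal on $B$, with its heat bath
operator $\cL_B$. Conditioning on more spins lowers a conditional variance on
average. Hence $(g,\cL g)\le(g,\cL_Bg)$ for functions $g$ of the spins in $B$.
In the variational formula
\[
(f,(1+\theta\cL)^{-1}f)=\sup_g\,\{2(f,g)-(g,g)-\theta\,(g,\cL g)\}
\]
we restrict the supremum to such functions. For $f=S_i$ with $i\in B$ this
shows that the left side is at least
$(f,(1+\theta\cL_B)^{-1}f)\ge(f,P_cf)$. \hfill$\Box$

\medskip
For free spins $q(t)=e^{-t}$ and $p(c)=c$, so (\ref{pin}) is then an equality
for every $c$.

The closest earlier result is due to Lee \cite{Lee}. He proved that resampling
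$k$ random spins at once multiplies the spectral gap by at least a constant
times $k$. His work was motivated by an analogous result for Gaussian noise
\cite{Chen}. Inequality (\ref{op}) contains the corresponding gap bound for
independent pinning, with the optimal constant. It also controls the rest of
the spectrum. This is what is needed at $T_c$, where the gap vanishes.

Two consequences are immediate. First, $q(t)$ decreases from $q(0)=1$, so the
left side of (\ref{pin}) is at most $q(t)+t/\theta$. Therefore
\begin{equation}
q(t)\ge p(c)-\frac{c\,t}{1-c}\;.
\label{simple}
\end{equation}
If pins at a mean distance $\ell=c^{-1/d}$ sustain an overlap of order one,
the relaxation time is at least of order $\ell^{\,d}$.

Second, suppose that at $T_c$ one has $p(c)\ge a\,c^{1/\delta}$ for small $c$,
with $a>0$ and $\delta>1$. A bound $q(t)\le Kt^{-x}$ with $x<1$ makes the left
side of (\ref{pin}) of order $\theta^{-x}$ at most. Hence any such bound, and
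so also any faster power law, must satisfy
\begin{equation}
x\le1/\delta\;.
\label{xdelta}
\end{equation}

\section{Ising spin glasses: Critical properties}

A second static probe is a coupling between two replicas, as in the
simulations of Caracciolo et al.\ \cite{Caracciolo}. It changes the free
energy per spin, in units of $-T$, by
\begin{equation}
\varphi(\varepsilon)=\frac1N\bigl[\log\langle e^{\varepsilon Q}\rangle\bigr]\av\;.
\end{equation}
We combine the two probes into the response function
\begin{equation}
\chi(\varepsilon)=\min\Bigl\{\frac{2\varphi(\varepsilon)}{\varepsilon^2}\,,\;
\frac1\varepsilon\,p\Bigl(\frac{\varepsilon}{1+\varepsilon}\Bigr)\Bigr\}\;,
\qquad\varepsilon>0\;.
\end{equation}
For finite $B$ and $\varepsilon\to0$, both entries tend to $\chi_{SG}$. The
point of the next lemma is that neither can fall much below $\chi_{SG}$ unless
$C$ has eigenvalues of order $1/\varepsilon$ or larger.

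\medskip\noindent{\bf Lemma 2.} {\it Let $X$ and $X'$ be independent copies of
a bounded random vector whose matrix of second moments has eigenvalues
$\lambda_a$. Then
\begin{equation}
\sum_a\frac{\lambda_a^2}{1+\varepsilon\lambda_a}
\le\frac2{\varepsilon^2}\log\langle e^{\varepsilon X\cdot X'}\rangle\;.
\label{gauss}
\end{equation}
For the spin glass,
\begin{equation}
\frac1N\Bigl[\sum_a\frac{\lambda_a^2}{1+\varepsilon\lambda_a}\Bigr]\av
\le\chi(\varepsilon)\;.
\label{resp}
\end{equation}}

\noindent{\it Proof.} Choose coordinates in which the matrix is diagonal. Let
$y$ be a standard Gaussian vector, with expectation $\mathbb E_y$. The density
of $\sqrt\varepsilon X+y$ relative to the law of $y$ is
\[
\rho(y)=\bigl\langle\exp(\sqrt\varepsilon\,X\cdot y-\varepsilon|X|^2/2)\bigr\rangle\;.
\]
A Gaussian integration gives
$\mathbb E_y\rho^2=\langle e^{\varepsilon X\cdot X'}\rangle$. This is the
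standard second moment identity of statistics, see e.g.\ \cite{Bandeira}.

For numbers $0\le k_a<1$ we test $\rho$ against
\[
f(y)=\exp\Bigl(\frac12\sum_a\frac{k_a}{1+k_a}\,y_a^2\Bigr)\;,\qquad
\mathbb E_yf^2=\prod_a\Bigl(\frac{1+k_a}{1-k_a}\Bigr)^{1/2}\;.
\]
Another Gaussian integration, followed by Jensen's inequality, gives
\[
\mathbb E_y\,\rho f
=\prod_a(1+k_a)^{1/2}\,
\Bigl\langle\exp\Bigl(\frac\varepsilon2\sum_ak_aX_a^2\Bigr)\Bigr\rangle
\ge\prod_a(1+k_a)^{1/2}\,e^{\varepsilon k_a\lambda_a/2}\;.
\]
By the Cauchy--Schwarz inequality,
$\mathbb E_y\rho^2\ge(\mathbb E_y\rho f)^2/\mathbb E_yf^2$. Thus
\[
\log\langle e^{\varepsilon X\cdot X'}\rangle
\ge\sum_a\Bigl\{w_ak_a+\frac12\log(1-k_a^2)\Bigr\}\;,\qquad
w_a=\varepsilon\lambda_a\;.
\]
Take $k_a=w_a/(1+w_a)$ and use $\log(1-k^2)\ge-k^2/(1-k^2)$. The term with
index $a$ is then at least
\[
\frac{w_a^2}{1+w_a}-\frac{w_a^2}{2(1+2w_a)}\;\ge\;\frac{w_a^2}{2(1+w_a)}\;.
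\]
This proves (\ref{gauss}). With $X=(S_i)_{i\in B}$ it gives (\ref{resp}) for
the first entry of the minimum.

For the second entry let $c=\varepsilon/(1+\varepsilon)$, so that
$\theta=1/\varepsilon$. Put $Y_i=S_i/c$ on pinned sites and $Y_i=0$ elsewhere.
Averaged over spins and pins, $Y_iS_j$ has mean $C_{ij}$ and $Y_iY_j$ has mean
$C_{ij}+\theta\delta_{ij}$. The conditional expectation of the spins given $Y$
is their best mean square predictor. It therefore explains at least as much
variance as the linear predictor $C(C+\theta)^{-1}Y$:
\[
\sum_i(S_i,P_cS_i)\ge\Tr C(C+\theta)^{-1}C
=\varepsilon\sum_a\frac{\lambda_a^2}{1+\varepsilon\lambda_a}\;.
\]
The disorder average completes the proof. \hfill$\Box$

\medskip\noindent{\bf Theorem 2.} {\it For all $t\ge0$ and all
$\varepsilon,\Lambda>0$,
\begin{equation}
\int_t^\infty q(s)\,ds\;\ge\;e^{-t/\Lambda}\,
\bigl\{\chi_{SG}-(1+\varepsilon\Lambda)\,\chi(\varepsilon)\bigr\}\;.
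\label{tail}
\end{equation}}

\noindent{\it Proof.} By (\ref{resp}), the eigenvalues below $\Lambda$
contribute at most $(1+\varepsilon\Lambda)\chi(\varepsilon)$ to $\chi_{SG}$.
Hence
\begin{equation}
\frac1N\Bigl[\sum_{\lambda_a\ge\Lambda}\lambda_a^2\Bigr]\av
\ge\chi_{SG}-(1+\varepsilon\Lambda)\,\chi(\varepsilon)\;.
\label{large}
\end{equation}
By (\ref{modes}), the integral in (\ref{tail}) is at least
$N^{-1}[\sum_a\lambda_a^2e^{-t/\lambda_a}]\av$. Keep only the terms with
$\lambda_a\ge\Lambda$. \hfill$\Box$

\medskip
We apply this first above $T_c$. The coupling $\varepsilon$ is the field
conjugate to the order parameter. Static scaling therefore predicts
$\varphi(\varepsilon)\sim\varepsilon^{1+1/\delta}$ at $T_c$, with
$\delta=1+\gamma/\beta$. We need only the upper bound, uniformly near $T_c$.

\medskip\noindent{\bf Corollary 1.} {\it Suppose that
$\chi(\varepsilon)\le A\,\varepsilon^{1/\delta-1}$ for all $\varepsilon>0$,
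with $\delta>1$. Then
\begin{equation}
\int_t^\infty q(s)\,ds\ge\frac{\chi_{SG}}2\,e^{-t/\Lambda}\;,\qquad
\Lambda=\Bigl(\frac{\chi_{SG}}{4A}\Bigr)^{\delta/(\delta-1)}\;.
\label{cor1}
\end{equation}
If also $\Lambda\ge1$, and $q(t)\le K_n(\tau/t)^n$ for $t\ge1$ and some
$n\ge2$, then $\tau\ge c_n\Lambda^{1-1/n}$, where $c_n>0$ depends only on $n$
and $K_n$.}

\medskip\noindent{\it Proof.} For $\varepsilon=1/\Lambda$ the hypothesis gives
$\chi(\varepsilon)\le\chi_{SG}/4$, so (\ref{cor1}) follows from (\ref{tail}).
Now put $t=\Lambda$ and use $\chi_{SG}\ge1$. This gives
$K_n\tau^n\Lambda^{1-n}/(n-1)\ge1/(2e)$. \hfill$\Box$

\medskip
The second hypothesis only says that $\tau$ is a relaxation time. It holds for
every $n$ if the function $\tilde q$ in (\ref{dyn}) is bounded and decays
faster than any power, whatever the value of $x\ge0$. Letting $n\to\infty$, we
obtain
\begin{equation}
z\nu\;\ge\;\frac{\gamma\delta}{\delta-1}\;=\;\beta+\gamma\;.
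\label{znu}
\end{equation}
Hyperscaling has not been used.

At $T_c$ there is a version that involves only the disorder averaged overlap
distribution. Let $q_0=(\chi_{SG}/N)^{1/2}$ be the root mean square of $Q/N$.

\medskip\noindent{\bf Corollary 2.} {\it Suppose that for some $u>0$ and
$0<\kappa<1$
\begin{equation}
\bigl[\langle e^{uQ/(Nq_0)}\rangle\bigr]\av\le e^{(1-\kappa)u^2/2}\;.
\label{light}
\end{equation}
Put $\Lambda=\kappa Nq_0/(2u)$ and $K=24u^{-4}e^{u^2/2}$. Then
\begin{equation}
q(t)\ge(\kappa/2)^{3/2}K^{-1/2}\,q_0\,e^{-t/\Lambda}\qquad
\mbox{for all }t\ge0\;.
\label{cor2}
\end{equation}
In a finite system the inverse spectral gap is at least $\Lambda$ with
probability at least $\kappa^2/(4K)$.}

\medskip\noindent{\it Proof.} Let $M=Nq_0$, so that $M^2=N\chi_{SG}$, and let
$\varepsilon=u/M$. By Jensen's inequality and (\ref{light}),
$\chi(\varepsilon)\le(1-\kappa)\chi_{SG}$. Put
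$U=\sum_{\lambda_a\ge\Lambda}\lambda_a^2$. Since
$\varepsilon\Lambda=\kappa/2$, inequality (\ref{large}) gives
\[
[U]\av\ge\kappa M^2/2\;.
\]
By spin flip symmetry,
$\langle e^{\varepsilon Q}\rangle=\langle\cosh\varepsilon Q\rangle
\ge\varepsilon^4\langle Q^4\rangle/24$. Since $U\le\langle Q^2\rangle$, we get
\[
[U^2]\av\le[\langle Q^4\rangle]\av\le KM^4\;.
\]
The probability that $U>0$ is at least
$[U]\av^2/[U^2]\av\ge\kappa^2/(4K)$. Lemma 1 now gives the statement on the
gap. Next, $\sum_{\lambda_a\ge\Lambda}\lambda_a\ge U^{1/2}$, and H\"older's
inequality gives
\[
[U^{1/2}]\av\ge[U]\av^{3/2}\big/[U^2]\av^{1/2}
\ge(\kappa/2)^{3/2}K^{-1/2}M\;.
\]
Inserting this in (\ref{modes}) proves (\ref{cor2}). \hfill$\Box$

\medskip
Condition (\ref{light}) says that the overlap distribution is lighter than the
Gaussian of the same variance, for at least one value of $u$. It follows from
the criterion by which the transition is located in simulations \cite{Bhatt}.
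Indeed, suppose that the law of $Q/M$ converges with bounded exponential
moments, and that the Binder cumulant
$g=\frac12(3-[\langle Q^4\rangle]\av/M^4)$ has a positive limit. The logarithm
of the left side of (\ref{light}) then tends to $u^2/2-gu^4/12+O(u^6)$. So
(\ref{light}) holds for a small fixed $u$, a fixed $\kappa$ and all large
sizes.

Let (\ref{light}) hold uniformly for cubes of side $L$ at $T_c$, and let
$\chi_{SG}\sim L^{2-\eta}$. Then $\Lambda\sim L^{(d+2-\eta)/2}$ and
$q_0\sim L^{-(d-2+\eta)/2}$. For finite cubes, Corollary 2 bounds the
relaxation time by $\Lambda$. For blocks in the infinite system we choose $L$
such that $\Lambda\approx t$ and obtain a power law lower bound on $q(t)$. The
results are
\begin{equation}
z\ge\frac{d+2-\eta}2\;,\qquad x\le\frac{d-2+\eta}{d+2-\eta}\;.
\label{zx}
\end{equation}
The table evaluates these bounds. For $d=3$ we use $\eta\approx-0.39$
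\cite{Janus}. For $d=4$ we use $\gamma/\nu\approx2.25$ from \cite{Rieger}. The
last column gives the Monte Carlo values quoted in \cite{Rieger} and the mean
field values.

\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$d$ & $\max(2,2-\eta)$ & bound on $z$ & bound on $x$ & reported values\\
\hline
3 & 2.39 & $\ge2.69$ & $\le0.12$ & $z\approx6.1$, $x\approx0.07$\\
4 & 2.25 & $\ge3.12$ & $\le0.28$ & $z\approx4.8$\\
6 & 2 & $\ge4$ & $\le1/2$ & $z=4$, $x=1/2$\\
\hline
\end{tabular}
\end{center}

The mean field exponents $\gamma=1$, $\delta=2$, $z\nu=2$ and $x=1/2$ turn
(\ref{xdelta}) and (\ref{znu}) into equalities. In this sense the two
inequalities cannot be improved.

\section{Quantum spin glasses}

Lemma 2 also constrains the zero temperature transition of
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x\;.
\end{equation}
We take $N$ spins, $\Gamma>0$ and an arbitrarily low temperature
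$T=1/L_\tau$. The imaginary time representation is a probability measure on
paths $S_i(\tau)=\pm1$. The overlap used in the simulations
\cite{RiegerYoung,Guo} is, up to normalization,
\[
Q=\sum_i\int_0^{L_\tau}S_i^1(\tau)S_i^2(\tau)\,d\tau\;.
\]
The covariance operator of the paths splits into the real symmetric matrices
\[
\hat\chi_{ij}(\omega)=\int_0^{L_\tau}e^{i\omega\tau}
\langle\sigma_i^z(\tau)\sigma_j^z(0)\rangle\,d\tau\;,\qquad
\omega\in2\pi T\,\mathbb Z\;.
\]
We define
\[
\chi_{SG}=\frac{[\langle Q^2\rangle]\av}{NL_\tau}
=\frac1{NL_\tau}\sum_\omega[\Tr\hat\chi(\omega)^2]\av\;,\qquad
\varphi(\varepsilon)=\frac{[\log\langle e^{\varepsilon Q}\rangle]\av}{NL_\tau}\;.
\]
Let $\chi_{SG}(\Omega)$ be the part of this sum with $|\omega|\ge\Omega$.

\medskip\noindent{\bf Theorem 3.} {\it For all $\varepsilon,\Omega>0$,
\begin{equation}
\chi_{SG}(\Omega)\le\Bigl(1+\frac{4\Gamma\varepsilon}{\Omega^2}\Bigr)\,
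\frac{2\varphi(\varepsilon)}{\varepsilon^2}\;.
\label{quantum}
\end{equation}}

\noindent{\it Proof.} Apply (\ref{gauss}) to the first $m$ coordinates of the
path in an eigenbasis of its covariance operator. The truncated overlaps
converge to $Q$ and are bounded by $NL_\tau$. Hence (\ref{gauss}) survives the
limit $m\to\infty$, with the sum running over all eigenvalues of all the
matrices $\hat\chi(\omega)$.

It remains to bound these eigenvalues, for which we use the f-sum rule. Let
$v$ be a real unit vector and $F=\sum_iv_i\sigma_i^z$. Denote the energy levels
by ${\cal E}_m$ and their Boltzmann probabilities by $p_m$. For $\omega\ne0$,
\[
v\cdot\hat\chi(\omega)v=\sum_{m,n}|F_{mn}|^2\,
\frac{(p_m-p_n)({\cal E}_n-{\cal E}_m)}{({\cal E}_n-{\cal E}_m)^2+\omega^2}
\le\frac{\langle[F,[H,F]]\rangle}{\omega^2}\;,
\]
since all numerators are nonnegative. The double commutator equals
$4\Gamma\sum_iv_i^2\sigma_i^x$. So every eigenvalue $\lambda$ with
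$|\omega|\ge\Omega$ is at most $4\Gamma/\Omega^2$, and
\[
\lambda^2\le\Bigl(1+\frac{4\Gamma\varepsilon}{\Omega^2}\Bigr)
\frac{\lambda^2}{1+\varepsilon\lambda}\;.
\]
Summing over these eigenvalues and averaging gives (\ref{quantum}).
\hfill$\Box$

\medskip
Consider a conventional quantum critical point with $\gamma>0$. The exponent
$z$ is defined by the frequency scale $\Omega\sim\xi^{-z}$ above which a fixed
fraction $r>0$ of $\chi_{SG}$ is found. As before, assume that
$2\varphi(\varepsilon)/\varepsilon^2\le A\varepsilon^{1/\delta-1}$, and choose
\[
\varepsilon=\bigl(2A/(r\chi_{SG})\bigr)^{\delta/(\delta-1)}\;.
\]
Then (\ref{quantum}) reads
$r\chi_{SG}\le(1+4\Gamma\varepsilon/\Omega^2)\,r\chi_{SG}/2$, which means
$\Omega^2\le4\Gamma\varepsilon$. Hence $2z\nu\ge\beta+\gamma$. With the
hyperscaling relations $\gamma=\nu(2-\eta)$ and $2\beta/\nu=d+z-2+\eta$ of
\cite{Rieger}, this becomes
\begin{equation}
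3z\ge d+2-\eta\;,\qquad\mbox{or equivalently}\qquad\beta/\nu\ge d-z\;.
\label{zq}
\end{equation}

The estimates $z\approx1.5$, $\eta\approx0.5$ for $d=2$ satisfy (\ref{zq})
easily. The mean field values $z=\eta=2$ formally saturate it at $d=6$. For
$d=3$ the table in \cite{Rieger} lists $z\approx1.3$ and $\eta\approx0.9$,
whereas (\ref{zq}) requires $z\ge1.36$ for this $\eta$. No error bars are given
there, so we do not regard this as a contradiction. It does place the three
dimensional estimates at the edge of the allowed region.

Two further consequences concern measurable quantities. At the critical field
the nonlinear susceptibility diverges as $T^{-(2-\eta+2z)/z}$ \cite{Rieger},
and by (\ref{zq}) this exponent is at most $5-d/z$. The linear susceptibility
stays finite when $\beta/\nu>z$, and by (\ref{zq}) this is always the case for
$z<d/2$.

\section{Other models and conclusion}

The results extend to any reversible single spin flip dynamics with rates at
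most one, such as the Metropolis algorithm. If two configurations that differ
in one spin have weights $\mu$ and $\mu'$, the heat bath flux between them is
$\mu\mu'/(\mu+\mu')\ge\frac12\min(\mu,\mu')$. The generator of the other
dynamics therefore satisfies $\cL'\preceq2\cL$, and the bounds of sections
2--4 hold with all time scales halved.

The proof of (\ref{op}) uses neither the lattice nor the form of the
Hamiltonian. It applies unchanged to random field systems, Potts glasses and
glassy lattice models without disorder.

In summary, the slow relaxation of a spin glass is bounded from below by its
static response to pinning and to a coupling between replicas. Under static
scaling this raises the known lower bound on $z$ in three to six dimensions,
and in six dimensions it reaches the mean field value. In three dimensions the
bound on $x$ is within a factor of two of the simulations, but the bound on
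$z$ remains far below them. The inequalities give no upper bound on the
relaxation time, so they do not decide whether it diverges as a power or
faster.

\begin{thebibliography}{99}
\bibitem{Rieger} H.\ Rieger, {\it Monte Carlo studies of Ising spin glasses
and random field systems}, in Annual Reviews of Computational Physics II,
ed.\ D.\ Stauffer (World Scientific, Singapore, 1995).
\bibitem{Zippelius} A.\ Zippelius, Phys.\ Rev.\ B {\bf 29}, 2717 (1984).
\bibitem{Abe} R.\ Abe and A.\ Hatano, Prog.\ Theor.\ Phys.\ {\bf 41}, 941
(1969).
\bibitem{Halperin} B.\ I.\ Halperin, Phys.\ Rev.\ B {\bf 8}, 4437 (1973).
\bibitem{Masaoka} R.\ Masaoka, T.\ Soejima and H.\ Watanabe, arXiv:2406.06415
and arXiv:2502.09908.
\bibitem{Montanari} A.\ Montanari and G.\ Semerjian, J.\ Stat.\ Phys.\
{\bf 125}, 23 (2006).
\bibitem{Sinova} J.\ Sinova, G.\ Canright and A.\ H.\ MacDonald, Phys.\ Rev.\
Lett.\ {\bf 85}, 2609 (2000).
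\bibitem{Ogielski} A.\ T.\ Ogielski, Phys.\ Rev.\ B {\bf 32}, 7384 (1985).
\bibitem{Cammarota} C.\ Cammarota and G.\ Biroli, Proc.\ Natl.\ Acad.\ Sci.\
USA {\bf 109}, 8850 (2012).
\bibitem{Lee} H.\ Lee, {\it Parallelising Glauber dynamics}, arXiv:2307.07131.
\bibitem{Chen} Y.\ Chen, S.\ Chewi, A.\ Salim and A.\ Wibisono, {\it Improved
analysis for a proximal algorithm for sampling}, COLT 2022.
\bibitem{Caracciolo} S.\ Caracciolo, G.\ Parisi, S.\ Patarnello and N.\
Sourlas, Europhys.\ Lett.\ {\bf 11}, 783 (1990).
\bibitem{Bandeira} A.\ S.\ Bandeira, A.\ El Alaoui, S.\ B.\ Hopkins, T.\
Schramm, A.\ S.\ Wein and I.\ Zadik, {\it The Franz--Parisi criterion and
computational trade-offs in high dimensional statistics}, NeurIPS 2022.
\bibitem{Bhatt} R.\ N.\ Bhatt and A.\ P.\ Young, Phys.\ Rev.\ B {\bf 37}, 5606
(1988).
\bibitem{Janus} M.\ Baity-Jesi et al., Phys.\ Rev.\ B {\bf 88}, 224416 (2013).
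\bibitem{RiegerYoung} H.\ Rieger and A.\ P.\ Young, Phys.\ Rev.\ Lett.\
{\bf 72}, 4141 (1994).
\bibitem{Guo} M.\ Guo, R.\ N.\ Bhatt and D.\ A.\ Huse, Phys.\ Rev.\ Lett.\
{\bf 72}, 4137 (1994).
\end{thebibliography}

\end{document}
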